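\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Spunnormal form and fibered pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a compact, orientable, irreducible 3-manifold bounded by incompressible tori. We determine exactly which incompressible surfaces can be isotoped into spunnormal form in every ideal triangulation of $M$ with essential edges. When $M$ is hyperbolic the only exceptions are the fibers; in particular, semi-fibers always have spunnormal forms. The proof gives a necessary and sufficient condition for each individual ideal triangulation. We use it to answer a question of Walsh in the negative.
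\end{abstract}

\section{Definitions and background}

Following ideas of W. Thurston, Walsh \cite{Walsh} proved that an incompressible surface in a cusped hyperbolic 3-manifold has a spunnormal form in any ideal triangulation with essential edges, provided that it is neither a fiber nor a semi-fiber. Here we find the sharp version of this theorem. We allow essential tori and annuli, and we replace the condition on the surface by one which is both necessary and sufficient.

Throughout, $M$ is a compact, connected, orientable, irreducible 3-manifold whose boundary is a non-empty union of incompressible tori, and $\Gamma=\pi_1(M)$. A compact surface $S\subset M$ is \emph{incompressible} if it is properly embedded and two-sided, has no sphere or disk components, and has no compressing or boundary-compressing disks. It need not be connected. We work in the PL category.

\begin{definition}
An \emph{ideal triangulation} $\T$ of $M$ consists of a complex $N$, made by pairing the faces of finitely many tetrahedra, and an identification of $N\setminus N^{(0)}$ with $M\cup(\partial M\times[0,\infty))$. Here $M$ is the union of the truncated tetrahedra, and the cells are products in the \emph{ends} $\partial M\times[0,\infty)$. An edge is \emph{essential} if its intersection with $M$ cannot be homotoped rel endpoints into $\partial M$.
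\end{definition}

Unlike \cite{Walsh}, we put no restriction on the valence of edges. The vertices of the lifted triangulation $\widetilde\T$ are the boundary planes of the universal cover $\widetilde M$. An edge is essential exactly when its lifts join distinct vertices.

To \emph{spin} $S$, choose for each boundary torus $T$ that meets $S$ a fibration $\theta:T\to\R/\Z$ with $\theta^{-1}(0)=S\cap T$, and attach to $S$ the annuli
\[
\{(x,z)\in T\times[0,\infty) : \theta(x)=z \bmod 1\}.
\]
Replacing $\theta$ by $-\theta$ reverses the direction in which they turn. A \emph{spinning} $\sigma$ is a choice of one of the two directions at each such torus.

A properly embedded surface in $N\setminus N^{(0)}$ with finitely many components is \emph{spunnormal} if it meets the tetrahedra in normal triangles and finitely many normal quadrilaterals. Up to normal isotopy, such a surface is spun as above in sufficiently small ends; see \cite{TillNormal}.

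\begin{definition}
A spunnormal surface is a \emph{spunnormal form of $S$ with spinning $\sigma$} if it is spun in the directions $\sigma$ in sufficiently small ends, and its part outside those ends is properly isotopic to $S$.
\end{definition}

\begin{definition}
A \emph{fibered piece} for $S$ is a compact connected 3-dimensional submanifold $W\subset M$ such that:
\begin{enumerate}
\item $\partial W$ consists of tori which are incompressible in $M$, and at least one of them is a component of $\partial M$;
\item $W$ fibers over the circle with fiber of negative Euler characteristic, and after an isotopy of $S$, the surface $S\cap W$ is a non-empty union of fibers.
\end{enumerate}
\end{definition}

Our main theorem is proven in Sections \ref{pieces} and \ref{sharp}.

\begin{theorem}\label{main}
For an incompressible surface $S$ in $M$, the following are equivalent.
\begin{enumerate}
\item In every ideal triangulation of $M$ with essential edges, $S$ has a spunnormal form with every spinning.
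\item In every ideal triangulation of $M$ with essential edges, $S$ has a spunnormal form with some spinning.
\item $S$ has no fibered piece.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{hyp}
Suppose that the interior of $M$ is hyperbolic of finite volume.
\begin{enumerate}
\item[(a)] An incompressible surface has a spunnormal form in every ideal triangulation with essential edges if and only if it is not a union of fibers of a fibration $M\to S^1$. In particular, semi-fibers always have spunnormal forms.
\item[(b)] If $\T$ has essential edges and no ideal vertex lies on every edge, then every incompressible surface, including every fiber, has a spunnormal form in $\T$.
\end{enumerate}
\end{corollary}

Both results come from Theorem \ref{criterion}, which says exactly when a given surface with a given spinning has a spunnormal form in a given ideal triangulation. That theorem makes no assumption about edges or fibers.

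Walsh \cite[Section 5, Question 1]{Walsh} asked whether, in an ideal triangulation with essential edges, a fiber can always be made either spunnormal or a union of faces. It cannot, even in the following weak sense. Say that $S$ is \emph{homotopic to a union of faces} if its interior has an ideal triangulation for which the inclusion is properly homotopic to a map taking edges onto edges and triangles onto faces of $\T$.

\begin{theorem}\label{eight}
The figure-8 knot complement has a triangulation by four positively oriented hyperbolic ideal tetrahedra in which the fiber has no spunnormal form and is not homotopic to a union of faces.
\end{theorem}

The closest work since \cite{Walsh} is by Kang and Rubinstein. In \cite{KR1} they study the existence of spunnormal forms in 1-efficient triangulations. In \cite{KR2} they treat toroidal manifolds under three assumptions: all JSJ pieces are hyperbolic, no JSJ piece is fibered by a subsurface of $S$, and the triangulation has properties like those of a taut triangulation. Theorem \ref{main} allows Seifert pieces, allows $S$ to fiber pieces away from $\partial M$, and asks only for essential edges. As for fibers, Kang \cite{Kang} showed that the figure-8 fiber is not spunnormal in the standard triangulation, where it is a union of faces. Bryant \cite{Bryant}, addressing a question from \cite{CTW}, constructed triangulations of one-cusped bundles in which the fiber is spunnormal.

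\section{The dual tree}\label{tree}

Walsh's argument bounds the number of pairs of intersection points that could cancel along an edge. For fibers and semi-fibers this number can be infinite. We use the tree dual to $S$ to locate the edges where this happens, and then ask whether the triangulation forces the cancellations. Dual trees of spunnormal surfaces also appear in \cite{TillDeg}.

Fix $\T$, an incompressible surface $S$, and a spinning $\sigma$. Let $\Sigma$ be the spun surface. A \emph{sheet} is a component of the preimage of $S$, or of $\Sigma$, in the universal cover. We use the following standard consequence of the loop theorem, applied to $S$ and to its double in the double of $M$.
\begin{quote}
$(*)$ Each sheet is simply connected, and meets each boundary plane of $\widetilde M$ in at most one line.
\end{quote}

Let $Y$ be the tree whose edges are the sheets and whose vertices are the complementary regions. If a boundary plane $v$ meets the preimage of $S$, then by $(*)$ the sheets meeting $v$ form a line $A_v$ in $Y$. A vertical ray going out the end at $v$ crosses, in order, the sheets of a ray in $A_v$. Let $\xi(v)$ be the end of $Y$ defined by this ray. The map $v\mapsto\xi(v)$ is $\Gamma$-equivariant, and depends only on $\sigma$ and the isotopy class of $S$. It is not defined on the other boundary planes.

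For an end $\xi$ in the image of this map, let $X_\xi$ be the subcomplex of $\widetilde\T$ made of the cells all of whose vertices satisfy $\xi(v)=\xi$. Let $\Gamma_\xi$ be the stabilizer of $\xi$. An element of $\Gamma$ taking one cell of $X_\xi$ to another lies in $\Gamma_\xi$, so $X_\xi/\Gamma_\xi$ is a subcomplex of $N$.

Let $b_\xi$ be an integer-valued function on the sheets which decreases by one at each step of every ray going to $\xi$. It is unique up to an additive constant, so
\[
b_\xi(\gamma s)=b_\xi(s)+\phi_\xi(\gamma)\qquad(\gamma\in\Gamma_\xi)
\]
for a homomorphism $\phi_\xi:\Gamma_\xi\to\Z$. The stabilizer $\Gamma_v$ of a vertex $v$ of $X_\xi$ translates $A_v$, so $\phi_\xi$ is non-zero on $\Gamma_v$.

\begin{definition}
Let a group $G$ act on a triangulated complex $X$, freely on the edges and with finitely many orbits of cells, and let $\phi:G\to\Z$ be a homomorphism. A real function $m$ on an invariant set of edges is \emph{equivariant} if $m(\gamma e)=m(e)+\phi(\gamma)$ for all $\gamma$ and $e$.
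\begin{enumerate}
\item An \emph{ultrametric} for $(X,\phi)$ is an equivariant function on all the edges whose maximum over the three sides of each face is attained on at least two sides.
\item A \emph{descent} for $(X,\phi)$ is a non-empty invariant set $Z$ of edges, with an equivariant function $h$ on $Z$, such that every $e\in Z$ is a side of a face whose other two sides lie in $Z$ and have strictly smaller values of $h$.
\end{enumerate}
\end{definition}

These are finite conditions. An ultrametric, for example, has one unknown for each orbit of edges and one constraint for each orbit of faces. The next lemma is a form of the Farkas lemma of tropical linear algebra; compare \cite{AGG,GP}. We include a proof.

\begin{lemma}\label{alt}
$(X,\phi)$ has either an ultrametric or a descent, and not both.
\end{lemma}

\begin{proof}
Suppose that $m$ is an ultrametric and $(Z,h)$ is a descent. The function $m-h$ on $Z$ is invariant, so it attains its maximum at some edge $e$. In the face which the descent provides for $e$, both other sides have smaller $m$ than $e$. This is a contradiction.

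For an equivariant function $m$, let $(\Phi m)(e)$ be the least of $m(e)$ and the numbers $\max(m(e'),m(e''))$, taken over all faces with sides $e,e',e''$. The ultrametrics are the fixed points of $\Phi$. Start from an integer-valued equivariant function $m_0$ and put $m_k=\Phi^km_0$. This sequence is non-increasing. If it stabilizes, we have an ultrametric. Otherwise the invariant set $Z=\{e:m_k(e)\to-\infty\}$ is non-empty.

After discarding finitely many terms, we may assume that in every face each side in $Z$ has smaller $m_k$ than each side outside $Z$, for all $k$. Then $m_{k+1}=\Phi_Zm_k$ on $Z$, where $\Phi_Z$ is defined like $\Phi$ using only faces with all sides in $Z$. Choose $n$ with $m_n\le m_0-1$ on $Z$, and set
\[
h=\min_{0\le j<n}\,(m_j+j/n).
\]
Since $\Phi_Z$ is monotone and commutes with adding constants,
\[
\Phi_Zh\le\min_{0\le j<n}\,(m_{j+1}+j/n)\le h-1/n.
\]
Hence $(Z,h)$ is a descent.
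\end{proof}

\begin{theorem}\label{criterion}
Let $\T$ be any ideal triangulation of $M$, let $S$ be incompressible, and let $\sigma$ be a spinning. The following are equivalent.
\begin{enumerate}
\item $S$ has a spunnormal form in $\T$ with spinning $\sigma$.
\item Every $(X_\xi,\phi_\xi)$ has an ultrametric.
\item No $(X_\xi,\phi_\xi)$ has a descent.
\end{enumerate}
\end{theorem}

\section{Normalization}\label{normal}

In this section we prove Theorem \ref{criterion}. We regard each tetrahedron $\Delta$ as it is before any identifications, with four distinct vertices and six distinct edges. A \emph{patch} of a surface in $\Delta$ is a component of its intersection with $\Delta$. The \emph{corners} in $\Delta$ are the points where the surface meets the six edges. All but finitely many patches of the spun surface $\Sigma$ are normal triangles in the ends.

The following lemma is a combinatorial version of the barrier arguments of Jaco and Rubinstein \cite{JR}.

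\begin{lemma}\label{barrier}
Suppose that for each edge $e$ of $\T$ there is an equivalence relation on $\Sigma\cap e$ in which all but finitely many points are equivalent only to themselves. Suppose also that for each tetrahedron there is an equivalence relation on its corners which restricts to the given relation on each of its edges, and in which the corners of any one patch are equivalent. Then a compactly supported isotopy makes $\Sigma$ spunnormal.
\end{lemma}

\begin{proof}
Call a point of $\Sigma\cap e$ \emph{single} if it is equivalent to no other point of $e$. Consider the surfaces $\Sigma'$ in general position such that:
\begin{enumerate}
\item[(i)] $\Sigma'$ is the disjoint union of finitely many spheres and a surface obtained from $\Sigma$ by a compactly supported isotopy;
\item[(ii)] $\Sigma'\cap N^{(1)}$ is a subset of $\Sigma\cap N^{(1)}$ containing all the single points;
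\item[(iii)] the corners of each patch of $\Sigma'$ are equivalent.
\end{enumerate}
One such surface is $\Sigma$. Only finitely many points are not single, so we may choose $\Sigma'$ to omit as many points of $\Sigma\cap N^{(1)}$ as possible.

Compress $\Sigma'$ inside the tetrahedra until each patch is a disk or a sphere, keeping all the components that result. This takes finitely many steps. Since $\Sigma$ is incompressible and $M$ is irreducible, each compression splits off a sphere and preserves (i). It does not change the corners or join patches, so it preserves (ii) and (iii). Any component that now misses the edges is a sphere, and we discard it. Then every patch is a disk whose boundary meets the edges.

Suppose that a patch in $\Delta$ meets an edge of $\Delta$ twice. Since every simple closed curve separates $\partial\Delta$, passing to an innermost pair gives two corners $x,y$ of one patch which are consecutive on an edge $e$. They are equivalent by (iii), so neither is single. The segment $[x,y]$ and an arc in the patch bound a disk in $\Delta$ whose interior misses $\Sigma'$. Isotope $\Sigma'$ across this disk. This removes $x$ and $y$ and no other points.

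In the wedge at $e$ that contains the disk, the isotopy cuts a patch along an arc. In every other wedge at $e$, it joins the patch through $x$ to the patch through $y$ by a band. But $x$ and $y$ are equivalent in every tetrahedron around $e$, so (iii) still holds. This contradicts the choice of $\Sigma'$.

Thus every patch meets each edge of its tetrahedron at most once, and is a normal triangle or quadrilateral. Discarding the remaining spheres gives the required surface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Conditions (2) and (3) are equivalent by Lemma \ref{alt}.

Assume (1), and use the spunnormal form as $\Sigma$. For an edge $e$ of $X_\xi$, put
\[
m(e)=\max\{b_\xi(s): s\text{ is a sheet meeting }e\}.
\]
The maximum exists because $b_\xi\to-\infty$ along the sheets crossed at either end of $e$. This function is equivariant. A sheet that meets one side of a face meets another, since its arcs in that face are normal. So $m$ is an ultrametric.

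Now assume (2). Call an edge of $\widetilde\T$ \emph{returning} if it lies in some $X_\xi$. Choose one $\xi$ from each $\Gamma$-orbit, and an ultrametric $m$ for it. For an edge $e$ of $X_\xi$ and any sheet $s$, put
\[
d(e,s)=m(e)-b_\xi(s).
\]
This is $\Gamma_\xi$-invariant, so it extends to a $\Gamma$-invariant function of a returning edge and a sheet.

Let $\Delta$ be a tetrahedron of $\widetilde\T$. A sheet meeting $\Delta$ is \emph{remote} for $\Delta$ if, for some $\xi$, its patches in $\Delta$ are precisely one normal triangle at each vertex $v$ with $\xi(v)=\xi$. Two rays in a tree eventually coincide if they have the same end, and are eventually disjoint otherwise. Hence all but finitely many of the sheets meeting $\Delta$ are remote. As there are finitely many orbits of tetrahedra, there is a constant $C$ such that $d(e,s)\le C$ whenever $e$ is a returning edge of a tetrahedron $\Delta$ and $s$ is a non-remote sheet meeting $\Delta$.

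Declare two distinct points on an edge $e$ to be equivalent if they lie on the same sheet $s$ and, in case $e$ is returning, $d(e,s)\le C$. This is an equivalence relation. A remote sheet can meet $e$ twice only if $e$ is returning, and then $d(e,s)\to\infty$ at both ends of $e$. So all but finitely many points of $e$ are equivalent only to themselves.

Declare two corners in $\Delta$ to be equivalent if they lie on the same sheet $s$ and one of the following holds:
\begin{itemize}
\item $s$ is not remote for $\Delta$;
\item $s$ is remote and they lie on the same triangle;
\item $s$ is remote and they lie on the triangles at the two ends of an edge $e$ of $\Delta$ with $d(e,s)\le C$.
\end{itemize}
If two sides of a face of $X_\xi$ satisfy $d(\cdot,s)\le C$, then so does the third, because $m$ is an ultrametric. So this relation is transitive. The corners of each patch are equivalent, and by the choice of $C$ the relation restricts to the given one on each edge. All these relations are $\Gamma$-invariant, so they descend to $N$. Lemma \ref{barrier} now gives (1).
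\end{proof}

\section{Fibered pieces}\label{pieces}

We show that a descent forces $S$ to fiber part of $M$. A descent is a rule for pushing edges down in a cyclic cover, so this is in the spirit of Bieri, Neumann and Strebel \cite{BNS}. Here it is important that the rule is carried by a complex embedded in $M$.

\begin{theorem}\label{fibers}
Suppose that $(X_\xi,\phi_\xi)$ has a descent. Then there is a compact connected 3-dimensional submanifold $W\subset M$ such that:
\begin{enumerate}
\item $\partial W$ consists of tori which are incompressible in $M$;
\item $W$ contains a truncated edge of $\T$ and the boundary tori at its ends, and misses every edge neither of whose ends lifts to a vertex of $X_\xi$;
\item after an isotopy, $S\cap W$ is a non-empty union of fibers of a fibration $W\to S^1$, and the rest of $S$ is incompressible in $\overline{M\setminus W}$.
\end{enumerate}
\end{theorem}

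\begin{proof}
Write $\phi=\phi_\xi$ and let $(Z,h)$ be the descent.

\medskip\noindent\emph{Step 1: Construct $W$.}
Choose equivariantly, for each $e\in Z$, a face $f(e)$ as in the definition of a descent. Distinct edges give distinct faces, since $e$ is the unique highest side of $f(e)$. Take the union in $\widetilde M$ of the truncated edges of $Z$, the truncated faces $f(e)$, and the boundary planes they meet. Let $\widetilde J$ be a component of this union, and let $H$ be its stabilizer in $\Gamma$. If $\gamma\widetilde J$ meets $\widetilde J$, then $\gamma\in\Gamma_\xi$, and hence $\gamma\in H$. So $H$ fixes $\xi$, the complex $J=\widetilde J/H$ embeds in $M$, and $H$ is the image of $\pi_1(J)$.

The complex $J$ is obtained from some boundary tori by attaching equal numbers of 1-cells and 2-cells. Thus a thin regular neighborhood $W_0$ of $J$ satisfies
\[
\chi(\partial W_0)=2\chi(J)=0.
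\]

Let $\widehat J=\widetilde J/\ker(\phi|_H)$, an infinite cyclic cover of $J$. The function $h$ descends to its edges, and the boundary tori lift to open annuli. We claim that $H_2(\widehat J;\Z/2)=0$. If a finite 2-cycle contains some of the faces $f(e)$, choose one with $h(e)$ largest. Then $e$ occurs once in the boundary of that face and in no other face of the cycle, which is impossible. So the cycle lies in the open annuli, and is zero.

If $\phi$ vanished on a component of $\partial W_0$, that component would lift to a closed boundary component of the corresponding cyclic cover of $W_0$. This cover is connected and non-compact, so the lift would be non-zero in mod 2 homology, contrary to the claim. Thus $\phi$ is non-zero on every component of $\partial W_0$. In particular none is a sphere, so all are tori, and none lies in a ball in $M$.

Since $M$ is irreducible, each component of $\partial W_0$ that is compressible in $M$ therefore bounds a solid torus. This solid torus lies outside $W_0$, because $W_0$ contains a component of $\partial M$. Let $W$ be the union of $W_0$ and these solid tori. Then (1) and (2) hold. Adding the solid tori does not change the image of the fundamental group, so $\pi_1(W)=H$. Let $\widetilde W\subset\widetilde M$ be the lift containing $\widetilde J$.

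\medskip\noindent\emph{Step 2: Restrict the tree to $W$.}
Let $P=\partial W\setminus\partial M$, and isotope $S$ to meet $P$ in as few curves as possible. These curves are essential, and they cut $S$ into surfaces which have no compressing disks in $M$ cut along $P$. None of these is a boundary-parallel annulus, by minimality and because $S$ has no boundary-compressing disk. In an irreducible manifold bounded by tori, it follows that they have no boundary-compressing disks. So $(*)$ applies on both sides of $P$.

For a sheet $s$, the tree dual to the lines of $s\cap\widetilde P$ in $s$ maps to the tree dual to the full preimage $\widetilde P$ in $\widetilde M$. By $(*)$ this map is locally injective, hence injective. So $s\cap\widetilde W$ is connected or empty. The tree $Y_W$ dual to the preimage of $S\cap W$ in $\widetilde W$ is therefore an $H$-invariant subtree of $Y$.

Each boundary plane of $\widetilde W$ is preserved by some $g\in H$ with $\phi(g)\ne0$. Such an element fixes no vertex of $Y$, and has an axis ending at $\xi$. So the plane meets some sheets. By $(*)$ these form a $g$-invariant line in $Y_W$, which must be the axis. In particular $\xi$ is an end of $Y_W$. Orient every edge of $Y_W$ toward $\xi$. This gives a transverse orientation of $S\cap W$ in which all the curves on any one torus of $\partial W$ point the same way.

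\medskip\noindent\emph{Step 3: Find the fibration.}
Let $Q$ be a component of $W$ cut along $S$. Every vertex of $Y_W$ has exactly one outgoing edge. So exactly one of the copies of components of $S\cap W$ in $\partial Q$ is oriented outward, and its preimage in the universal cover of $Q$ is connected. Call this copy $S_Q$. Then $\pi_1(S_Q)\to\pi_1(Q)$ is an isomorphism. Since $Q$ is compact, orientable and irreducible, $Q\cong S_Q\times I$ with $S_Q=S_Q\times0$ \cite[Theorem 10.2]{Hempel}.

By Step 2, $Q\cap\partial W$ consists of annuli, each with exactly one boundary curve on $S_Q$. We may therefore take them to be $\partial S_Q\times I$. Then $S_Q\times1$ is a single inward copy of a component of $S\cap W$. These products glue together to give the fibration in (3).
\end{proof}

\begin{proof}[Proof that (3) implies (1) in Theorem \ref{main}]
Suppose that $\T$ has essential edges and that $S$ has no spunnormal form with spinning $\sigma$. Theorems \ref{criterion} and \ref{fibers} give a submanifold $W$. It is a fibered piece unless its fiber is an annulus, that is, unless $W$ is an $I$-bundle over the torus or the Klein bottle. In that case either $W$ is a collar of one boundary torus or $W=M$. A collar contains no essential edge. If $W=M$, then $\widetilde\T$ has only two vertices, so every face has an inessential side. Both are impossible, so $W$ is a fibered piece.
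\end{proof}

\section{Sharpness}\label{sharp}

Clearly (1) implies (2) in Theorem \ref{main}. It remains to start with a fibered piece $W$ and construct a triangulation which rules out every spinning. Removing collars from $W$ if necessary, we assume that $W\cap\partial M$ is a single torus $T$. Let $F$ be the connected fiber, and let $\phi:\pi_1(W)\to\Z$ be the class of the fibration.

\begin{lemma}\label{block}
$W$ has an ideal triangulation in which every edge has an end at $T$, and whose subcomplex $K$ of cells with all vertices at $T$ has the following properties. Its edges are essential, and its preimage $\widetilde K$ in the universal cover of $W$ has no ultrametric for $c\phi$, for any integer $c\ne0$.
\end{lemma}

\begin{proof}
\emph{Case 1: $F$ is not a pair of pants, or $\partial W=T$.}
Regard $F$ as a punctured surface. Call an ideal triangulation of $F$ \emph{admissible} if each of its arcs has an end at a puncture on $T$. A maximal system of disjoint, non-parallel essential arcs with this property is a triangulation, since each complementary region has a corner at such a puncture. So admissible triangulations exist.

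Any two of them are joined by flips through admissible triangulations, by Mosher's combing argument \cite{Mosher}, which we recall. Orient an arc $\alpha$ of the target triangulation away from a puncture on $T$, put it in minimal position, and flip the first arc it crosses. Since $\alpha$ is simple, this is not the inner arc of a self-folded triangle. The new arc has an end at the initial puncture of $\alpha$. Either it is $\alpha$, or it meets $\alpha$ fewer times than does the arc which $\alpha$ now crosses first. So the total intersection of $\alpha$ with the arcs other than the first one crossed decreases, and eventually $\alpha$ appears. Repeat with the other arcs of the target. Those already obtained are never flipped.

Choose such a sequence of flips from an admissible $\tau$ to its image under the monodromy. We can arrange that every arc of $\tau$ is flipped. If $F$ is not a pair of pants, pass through the image of $\tau$ under a high power of a pseudo-Anosov map fixing the punctures, which shares no arc with $\tau$. If $F$ is a pair of pants and $\partial W=T$, let $\tau$ consist of the three arcs joining distinct punctures, and flip each one and flip it back. Layering one tetrahedron for each flip gives an ideal triangulation of $W$, as in \cite{Lackenby}. Its edges are essential arcs in fibers, so they are essential, and each has an end at $T$.

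Suppose there are $n$ flips. Number the flips in the infinite cyclic cover by $\frac1n\Z$. For an edge $e$ of $\widetilde K$, let $h_0(e)$ and $h_1(e)$ be the times at which it is created and destroyed. The arc removed when $e$ is created has an end at $T$. So one of the two new triangles lies in $\widetilde K$, and its other two sides were created earlier than $e$. Thus $ch_0$ is a descent for $c\phi$ when $c>0$. In the same way $ch_1$ is a descent when $c<0$. Now apply Lemma \ref{alt}.

\medskip\noindent\emph{Case 2: $F$ is a pair of pants and $\partial W\ne T$.}
The monodromy has order one or two, so $W$ is Seifert fibered over a pair of pants, or over an annulus with one cone point of order two. Accordingly $W$ is a regular neighborhood of $T\cup B$, where $B$ is a vertical annulus or M\"obius band with $\partial B\subset T$. The core $t$ of $B$ has $\phi(t)\neq0$.

A spanning arc $e$ cuts $B$ into a truncated bigon $\beta$. Two fins of $B$ meet along $e$, and divide its neighborhood into a left and a right side. Call one of these fins $\beta^+$. Choose disjoint arcs $\delta_L,\delta_R\subset T$ joining the ends of $e$, each spanning an annulus of $T\setminus\partial B$, with $\delta_L$ leaving and arriving on the left and $\delta_R$ on the right. Twist them around these annuli until both loops $e\cup\delta_L$ and $e\cup\delta_R$ satisfy $|\phi|>|\phi(t)|$.

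On the left side, attach a thin strip along the path $e\,\delta_L\,e$. This is a truncated triangle $f_L$ with two sides on $e$ and one free side $z_L$. Its two fins at $e$ may be placed in either order, so we can choose which of them is next to $\beta^+$. Construct $f_R$ on the right in the same way. Lift $\beta$, $f_L$ and $f_R$ so that $\beta^+$ and the two fins next to it meet along an edge $\tilde e$. With $t$ suitably oriented, their sides are
\[
\beta:\ \tilde e,\ t\tilde e;\qquad f_L:\ \tilde e,\ g_L\tilde e,\ z_L;\qquad f_R:\ \tilde e,\ g_R\tilde e,\ z_R,
\]
where $g_L,g_R$ represent the two loops. Exchanging the fins of a triangle reverses its loop, so we may assume that
\[
\phi(g_L)<-|\phi(t)|,\qquad\phi(g_R)>|\phi(t)|.
\]

Push the interior of the disk $f_L\cup\beta$ off itself, on the side facing the wedge between $f_L$ and $\beta^+$. This gives a triangle $f_L'$ with sides $t\tilde e,g_L\tilde e,z_L$. Define $f_R'$ likewise; it lies on the other side of $\beta$. The quadrilaterals $f_L\cup f_R$ and $f_L'\cup f_R'$ have the same four sides, and bound a pillow containing $\beta$. Divide this pillow into two tetrahedra by a quadrilateral with the other diagonal, and let $K$ be the resulting complex in $W$.

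The lifts of $T$ and of $B$ are the vertices and edges of a tree. The arcs $\tilde e$, $g_L\tilde e$ and $g_R\tilde e$ lie in three distinct lifts of $B$ forming a connected subtree, since $\delta_L$ and $\delta_R$ cross annuli on opposite sides of $\tilde e$. So the pillow has four distinct vertices, and the edges of $K$ are essential. Moreover $T\cup K$ collapses to $T\cup B$, and $K$ cuts $T$ into disks. Hence $W$ cut along $K$ consists of collars of the components of $\partial W\setminus T$, whose inner boundaries are tori triangulated by faces of $K$. Coning these tori gives the required triangulation of $W$.

Finally, let $m$ be an ultrametric for $c\phi$ with $c>0$. Then $m(g_L\tilde e)$ is less than both $m(\tilde e)$ and $m(t\tilde e)$. The faces $f_L$ and $f_L'$ give $m(\tilde e)=m(z_L)=m(t\tilde e)$, contradicting $\phi(t)\ne0$. For $c<0$, use $f_R$ and $f_R'$.
\end{proof}

\begin{lemma}\label{extend}
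There is an ideal triangulation $\T$ of $M$ with essential edges, and a $\pi_1(W)$-equivariant map from the 2-skeleton of $\widetilde K$ to $\widetilde\T$ which is the identity on vertices and takes edges to edges and faces to faces.
\end{lemma}

This is a relative version of a construction of Kalelkar, Schleimer and Segerman \cite{KSS}. We prove it in Appendix \ref{snakes}.

\begin{proof}[Proof that (2) implies (3) in Theorem \ref{main}]
Suppose that $W$ is a fibered piece, and take $\T$ from Lemma \ref{extend}. Each lift to $\widetilde W$ of a fiber in $S\cap W$ meets every boundary plane of $\widetilde W$. So all vertices $v$ of $\widetilde K$ have the same line $A_v$, and $\pi_1(W)$ translates this line by a non-zero multiple of $\phi$. Since $\pi_1(W)$ is transitive on these vertices, any spinning assigns the same end $\xi$ to all of them. An ultrametric for $(X_\xi,\phi_\xi)$ would pull back to $\widetilde K$, contradicting Lemma \ref{block}. By Theorem \ref{criterion}, $S$ has no spunnormal form in $\T$.
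\end{proof}

\begin{proof}[Proof of Corollary \ref{hyp}]
Suppose that $\T$ has essential edges and that there is a descent. We saw in Section \ref{pieces} that the submanifold $W$ of Theorem \ref{fibers} is a fibered piece, so $\pi_1(W)$ is not abelian. Every incompressible torus in $M$ is boundary-parallel, so $\overline{M\setminus W}$ is a union of collars of boundary tori. By Theorem \ref{fibers}(3), $S$ meets these collars in vertical annuli. Hence $S$ is a union of fibers of $M$. Conversely, if $S$ is a union of fibers, then $M$ is a fibered piece and Theorem \ref{main} applies. This proves (a).

For (b), we first find two edges $e_+,e_-$ with no ideal vertex in common. If there were none, opposite edges of a tetrahedron would share a vertex. Some edge would then be a loop, and its vertex would lie on every edge.

By (a), we may assume that $S$ is a union of fibers. Then $Y$ is a line, and $\Gamma$ fixes its ends $\xi_+$ and $\xi_-$. Choose the spinning so that the vertices of $e_+$ are sent to $\xi_+$ and those of $e_-$ to $\xi_-$. A descent at $\xi_\pm$ would give a submanifold $W$ missing $e_\mp$. That edge would lie in a collar and be inessential. So there is no descent, and Theorem \ref{criterion} applies.
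\end{proof}

Sections \ref{tree} and \ref{normal} do not use orientability, and a descent lifts to any finite cover. So in a non-orientable hyperbolic manifold with torus cusps, triangulated with essential edges, $S$ has a spunnormal form unless its preimage in the orientation cover is a union of fibers. This recovers Walsh's theorem for those manifolds as well.

\section{The figure-8 fiber}\label{example}

\begin{proof}[Proof of Theorem \ref{eight}]
The figure-8 knot complement is the punctured torus bundle with monodromy $L=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. We work in the cover $(\R^2\setminus\Z^2)\times\R$. Its ideal vertices are the points of $\Z^2$, on which the deck group acts by translations and powers of $L$. We name cells by their vertices. Define $u_i$ for $i\in\Z$ by
\[
u_0=(0,1),\qquad u_1=(1,0),\qquad u_{i+1}=u_i+u_{i-1},
\]
so that $Lu_i=u_{i+2}$. The standard triangulation by two regular ideal tetrahedra is the monodromy triangulation \cite{FH}. It lifts to the translates of the tetrahedra $[0,u_i,u_{i+1},u_{i+2}]$. The faces are the translates of $D_i=[0,u_i,u_{i+1}]$ and of $-D_i$. We remove the two orbits of faces $-D_i$ by 2--3 moves. Geometric 2--3 moves in this manifold were also studied by Dadd and Duan \cite{DD}.

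The face $[0,u_0,u_2]$ is a translate of $-D_1$. The two tetrahedra containing it have remaining vertices $u_1$ and $-u_1$. The first move creates the edge $g=[-u_1,u_1]$ and the tetrahedra
\[
g*[0,u_0],\qquad g*[0,u_2],\qquad g*[u_0,u_2].
\]
Each has dihedral angle $2\pi/3$ at $g$ and at the opposite edge, and $\pi/6$ at its other edges.

The face $[u_0,u_1,u_2]$ is a translate of $-D_0$. On one side of it is $g*[u_0,u_2]$, with remaining vertex $(-1,0)$. On the other side is the image of $g*[0,u_2]$ under the deck transformation $x\mapsto L^{-1}(x+u_1)+u_0$, which takes $-u_1,0,u_2,u_1$ to $u_0,u_1,u_2,(2,-1)$. These tetrahedra are distinct in the knot complement. The sums of their dihedral angles along $[u_0,u_2]$, $[u_1,u_2]$ and $[u_0,u_1]$ are $5\pi/6$, $5\pi/6$ and $\pi/3$. Their union is thus strictly convex, and the second move, which creates $g'=[(-1,0),(2,-1)]$, is also geometric. We obtain a triangulation $\T$ by four positively oriented ideal tetrahedra. Its edges are therefore essential and have valence at least three, as required in \cite{Walsh}.

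For the fiber, $Y$ is a line, $X_\xi=\widetilde\T$, and $\phi_\xi$ is plus or minus the fibration class according to the spinning. Let $Z$ consist of the lifts of the two original edges. Put $h=i/2$ on those which lie over translates of $[0,u_i]$. The faces $D_i$ remain in $\T$, and their sides have heights $(i-1)/2$, $i/2$ and $(i+1)/2$. So every edge of $Z$ is the unique highest side of one such face and the unique lowest side of another. Thus $h$ and $-h$ give descents for the two spinnings. By Theorem \ref{criterion}, the fiber has no spunnormal form.

Any ideal triangulation of the punctured torus lifts to the translates of two lattice triangles $D$ and $-D$ of area $1/2$. If the fiber were homotopic to a union of faces, lifting the homotopy would show that both $D$ and $-D$ are vertex sets of faces. The three new faces containing $g$ from the first move span triangles of areas $0,1,1$. The three from the second move, which join $g'$ to $u_0,u_1,u_2$, have areas $2,1,5/2$. The deck group preserves area, so the only faces of area $1/2$ are the translates of the $D_i$. But $-D_i$ is not a translate of any $D_j$: comparing sides forces $j=i$, and no triangle is a translate of its negative.
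\end{proof}

\section{Further directions}

We leave the following questions open.
\begin{description}
\item{(1)} Which fibers have a spunnormal form in the canonical triangulation of a cusped hyperbolic manifold? By Corollary \ref{hyp}, only the case in which one cusp meets every edge remains.
\item{(2)} For a fiber, Theorem \ref{criterion} is a tropical linear system, and such systems are closely related to mean payoff games \cite{AGG}. Are the systems that come from 3-manifolds easier to solve than general ones?
\item{(3)} Is there a similar criterion for essential laminations?
\end{description}

\appendix
\section{Proof of Lemma \ref{extend}}\label{snakes}

We first extend $K$ to a triangulation which also has \emph{material} vertices, that is, vertices in the interior of $M$. We then remove these with the ``snakes'' of \cite{KSS}, keeping away from $K$.

\medskip\noindent\emph{Step 1: Extend $K$.}
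In the triangulation of Lemma \ref{block}, each tetrahedron has at most one vertex away from $T$. The tetrahedra outside $K$ therefore form cones on triangulated tori, one for each component of $\partial W\setminus T$. Replace these cones by a copy $Q$ of $\overline{M\setminus W}$, in which the components of $\partial M$ are coned to ideal vertices. Extend the triangulations of the tori over $Q$. Then star every cell of $Q$ not in these tori at its barycenter, in order of decreasing dimension. Each edge outside $K$ now has distinct endpoints, at least one of them material.

Let $\F$ be the dual special polyhedron \cite[Chapter 1]{Matveev}. Its 2-cells are disks dual to the edges, and its triple lines are arcs dual to the faces. The complementary region $R_x$ of a vertex $x$ is a ball if $x$ is material, and a boundary collar if $x$ is ideal. Conversely, any special polyhedron with such complementary regions is dual to a triangulation. We have:
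\begin{enumerate}
\item[(a)] No 2-cell of $\widetilde\F$ has the same region on both sides.
\item[(b)] No 2-cell of $\F$ has the same material region on both sides.
\item[(c)] The boundary of each material region of $\widetilde\F$ is joined to the boundaries of infinitely many ideal regions by paths in $\widetilde\F$ missing the preimage of $K$.
\item[(d)] Each edge of $K$ crosses $\F$ once, in a 2-cell, and each face of $K$ meets $\F$ transversely in a tripod centered on a triple line.
\end{enumerate}
Only (c) needs comment. The graph dual to the tetrahedra and interior faces of a component of the preimage of $Q$ is connected and misses the preimage of $K$. For some torus $P\subset\partial W\setminus T$, the vertices of this component include the $\pi_1(P)$-orbit of a lift of $T$ in an adjacent lift of $W$. This orbit is infinite, since $\chi(F)<0$ and so a non-trivial peripheral element of $\pi_1(F)$ preserves only one boundary line of $\widetilde F$.

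We will reduce the number of material regions while preserving (a)--(d). When none are left, (a) says that the dual ideal triangulation has essential edges, and (d) gives the required map.

\medskip\noindent\emph{Step 2: Grow an ideal region toward a material one.}
Suppose that an embedded arc crosses a 2-cell between $R_a$ and $R_b$, from a triple line whose third region is $R_v$ to one whose third region is $R_w$. The \emph{lune move}, dual to the 0--2 move, pushes a thin finger of $R_v$ along the arc and just past its end. It cuts the 2-cell in two and creates a bigon between $R_v$ and $R_w$. The result is again special. If the arc misses $K$, then (d) is preserved. So is (c), since paths can be rerouted over the finger.

Let $p$ be a material vertex in the universal cover. It has finitely many neighbors, so (c) gives a path to the region of an ideal vertex $v$ not adjacent to $p$. Pass to the cover $M_v=\widetilde M/\Gamma_v$, where the images of $R_v$ and $R_p$ have disjoint closures. We keep the same names for them. Put the path in general position, take a subpath, and cut out loops. We obtain an embedded arc $\alpha$ in the lift of $\F$ to $M_v$, running from $\partial R_v$ to $\partial R_p$, which misses the preimage of $K$ and whose interior misses $\partial R_v\cup\partial R_p$. Triple lines cut $\alpha$ into finitely many segments. Its projection to $\F$ has finitely many transverse double points, all in open 2-cells, and embeds each segment.

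If there is more than one segment, do the lune move along the projection of the first. In $M_v$, the region $R_w$ at the end of this segment is neither $R_v$ nor $R_p$. So (a) and (b) are preserved, and $R_v$ and $R_p$ still have disjoint closures. Delete the first segment and start $\alpha$ on the boundary of the new bigon.

Where the rest of $\alpha$ crossed a lift of the projected segment, reroute it over the corresponding finger. This is not a finger of $R_v$, since only one lift of the segment starts at $R_v$ and $\alpha$ is embedded. Thus the new arc has the same properties as the old one. Either the number of double points has decreased, or it is unchanged and the number of segments has decreased. After finitely many moves, $\alpha$ is a single segment.

\medskip\noindent\emph{Step 3: Merge the two regions.}
Lift $\alpha$ to $\widetilde M$. After replacing $p$ by a $\Gamma_v$-translate, it joins the triple lines dual to faces $[v,a,b]$ and $[p,a,b]$. Do the lune move along its projection and delete the new open bigon. In $M$ this joins a ball to a collar along a disk, giving a collar.

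We check that the result is special. The 2-cells dual to $[p,a]$ and $[p,b]$ are joined, each along one arc, to those dual to $[v,a]$ and $[v,b]$. By (b), neither $a$ nor $b$ is a translate of $p$. So in $\F$ the first two 2-cells differ from the last two. They also differ from each other, because $p$ has trivial stabilizer and $a\ne b$. Hence the merged 2-cells are disks. The two triple lines at the ends of $\alpha$ are distinct in $\F$, since only one borders the image of $R_p$. Each is cut in two and the halves are rejoined in pairs, giving arcs. So the new polyhedron is special.

In $\widetilde M$, the new region of $v$ is the union of $R_v$ and the $\Gamma_v$-translates of $R_p$. These translates are not adjacent to one another, by (b), and they met $R_v$ only along the deleted bigons. So (a) holds. Properties (b) and (d) are unaffected, and (c) persists because a path across the bigon can be pushed to its boundary. There is one fewer material region, which completes the induction. \qed

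\end{document}
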